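\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{The $a$-numbers of Igusa curves}
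\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the $a$-number of every curve in the Igusa tower over $X_1(N)$, for all $N\ge 5$ and in every characteristic $p\nmid N$. The formula involves only the number of supersingular points and the $a$-number of the first Igusa curve. This proves the conjecture of Booher and Cais on the growth of $a$-numbers in the case of the Igusa tower, at every level and with explicit constants. For odd $p$ we also prove a control theorem for the kernel of the Cartier operator, and determine this kernel as a module over the Iwasawa algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $Y$ be a smooth, proper and connected curve over an algebraically closed field $k$ of characteristic $p>0$. The Cartier operator $\cC$ on $H^0(Y,\Omega^1_Y)$ gives rise to two basic invariants of $Y$. Its stable rank is the \emph{$p$-rank}, and the dimension of its kernel is the \emph{$a$-number} $a(Y)$. The behavior of the first in a Galois cover whose group is a $p$-group is completely understood: the Deuring--Shafarevich formula computes it from the $p$-rank of the base and the ramification indices, and Nakajima \cite{Nakajima} refined this formula to a statement about Galois modules. For the tower of modular curves introduced by Igusa \cite{Igusa}, the resulting Iwasawa theory was developed by Mazur and Wiles \cite{MW}.

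The $a$-number is harder to control. Voloch \cite{Voloch} found formulae for double covers in characteristic $2$, and Farnell and Pries \cite{FP} did so for Artin--Schreier covers of the projective line whose ramification breaks divide $p-1$. In general, though, the $a$-number of a $\Z/p\Z$-cover is not determined by the $a$-number of the base and the breaks. One has instead the upper and lower bounds of Booher and Cais \cite{BC1}; see also \cite{CU}.

On the basis of extensive computations, Booher and Cais \cite{BC2} conjectured that regularity reappears in $\Z_p$-towers $\{Y_n\}$. Call such a tower \emph{monodromy stable} if, at each of its finitely many branch points, the $\nu$-th upper ramification break has the form $s_\nu=dp^{\nu-1}+c$ for $\nu\gg0$. Their conjecture for the $a$-number asserts that $a(Y_n)$ is then, for all large $n$, a quadratic polynomial in $p^n$, and is asymptotic to $(p-1)/2p$ times the genus. They make analogous conjectures for the kernels of the powers of $\cC$. Booher, Cais, Kramer-Miller and Upton \cite{BCKU} used Dwork theory to treat towers over the projective line that are branched at one point and satisfy $s_{\nu+1}=ps_\nu$. They obtain asymptotic formulae, and exact ones under a further condition on the first break; see also \cite{BHRTUW}.

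The Igusa tower is the standard example of a monodromy stable tower of geometric origin, and it lies outside the scope of this work. Its base has arbitrarily large genus and need not be ordinary, it is branched at every supersingular point, and its breaks satisfy $s_{\nu+1}=ps_\nu+p^2-1$. As far as we know, its $a$-numbers have not previously been determined for any odd $p$.

\subsection{Results}

Fix a prime $p$ and an integer $N\ge5$ prime to $p$, and put $k:=\overline{\F}_p$ and $X:=X_1(N)_k$. For $n\ge0$, let $X_n$ be the Igusa curve of level $p^{n+1}$ over $X$, and let
\[
 \delta:=\frac{p-1}{24}\,[\SL_2(\Z):\Gamma_1(N)]
\]
be the number of supersingular points of $X$. Our main result is an analogue of the Deuring--Shafarevich formula.

\begin{theorem}\label{A}
If $p$ is odd, then for all $n\ge0$
\[
 a(X_n)=a(X_0)+\frac{(p-1)(p^{2n}-1)}{4}\,\delta .
\]
If $p=2$, then $a(X_n)=4^{n-1}\delta$ for all $n\ge1$.
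\end{theorem}

The genus of $X_n$ is $\frac12\delta p^{2n+1}+O(p^n)$, so Theorem \ref{A} proves the conjecture on $a$-numbers for the Igusa tower. The constant $a(X_0)$ is computed by mod $p$ cusp forms of low weight: by \cite[\S5]{Gross},
\[
 a(X_0)=\sum_{w=2}^{p}\dim_k\ker\bigl(U_p\mid S_w(\Gamma_1(N);k)\bigr).
\]
For example, when $p=3$ and $N=5$, the curve $X_n$ has genus $3^{2n+1}-4\cdot3^n+1$ and $a$-number $9^n-1$.

For odd $p$ we can describe the kernel $A_n$ of $\cC$ on $H^0(X_n,\Omega^1_{X_n})$ itself. Choose a topological generator $\gamma$ of $1+p\Z_p$, acting on the tower by diamond operators, and put $T:=\gamma-1$. Then $A_n$ is a module over $\Lambda:=k[\![T]\!]$. For $m\ge0$, let $W_m$ be the space of exact differentials on $X_0$ that have poles of order at most $pm$ at the supersingular points and are regular elsewhere; thus $W_0=A_0$. The operator $\theta=q\,d/dq$ acts invertibly on the exact meromorphic differentials of $X_0$ (see \S\ref{ss:theta}).

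\begin{theorem}\label{B}
Let $p$ be odd and $n\ge1$, and put $h:=(p^n-1)/2$. Then $A_n$ is killed by $T^{h+1}$, and for $0\le j\le h$ the operator $T^j$ induces an isomorphism
\[
 A_n[T^{j+1}]/A_n[T^j]\xrightarrow{\ \simeq\ }\theta^jW_{p^n-1-2j}.
\]
Consequently, with $d:=2(p-1)\delta$ and $a_0:=a(X_0)$, there is an isomorphism of $\Lambda$-modules
\[
 A_n\simeq\Bigl(\bigoplus_{i=1}^{h-1}(\Lambda/T^i)^{\oplus d}\Bigr)\oplus(\Lambda/T^h)^{\oplus(d-a_0)}\oplus(\Lambda/T^{h+1})^{\oplus a_0}.
\]
\end{theorem}

We treat only the kernel of $\cC$. The conjectures of \cite{BC2} on the kernel of $\cC^r$ for $r\ge2$ are not addressed here.

\subsection{Overview of the article}

Both theorems follow from a statement about sheaves, Theorem \ref{filtration}. Let $B$ be the bundle of locally exact differentials on $X_0$ and $S$ the supersingular divisor. We push the corresponding bundle on $X_n$ down to $X_0$ and filter it by the kernels of the powers of $T$, as Booher and Cais \cite{BC1} do for covers of degree $p$. We show that the $j$-th graded piece is
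\[
 \theta^jB\bigl((p^n-1-2j)S\bigr).
\]
This sheaf is usually not cut out by a bound on pole orders, but $\theta^j$ identifies it with $B((p^n-1-2j)S)$. Positive twists of $B$ by $S$ have no $H^1$ and negative twists have no $H^0$. Every piece but the middle one therefore contributes a known amount to $a(X_n)$, and the middle piece contributes $a(X_0)$.

By a count of Euler characteristics, it is enough to show that each graded piece is \emph{contained} in the displayed sheaf, and this is a local question at a supersingular point. In \S\ref{s:tower} we collect the geometry that we need. The essential fact is that the local tower has a tame symmetry of order $p^2-1$, which comes from the automorphisms of the supersingular formal group. In \S\ref{s:local} we prove the local containment. There we write the Cartier operator in terms of the Artin--Hasse exponential, a device from the theory of $T$-adic exponential sums \cite{LW} that was applied to $a$-numbers in \cite{BCKU}. The symmetry determines the leading terms of the resulting matrix, and a lemma on Hermite--Pad\'e approximation shows that the relevant minors do not vanish. The global argument is in \S\ref{s:global}, together with the much simpler case $p=2$.

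\subsection{Notation}

We fix $n\ge1$ and put $P:=p^n$. We write $\rho:X_n\to X_0$ for the projection and
\[
 \Delta:=\Gal(X_n/X_0)=(1+p\Z_p)/(1+p^{n+1}\Z_p).
\]
The reduced divisors of supersingular points and of cusps on $X_0$ are denoted by $S$ and $Z$, so $\deg S=\delta$. If $K$ is a Laurent series field over $k$, we write $\cO_K$ for its valuation ring, $\Omega_K$ and $\Omega_{\cO_K}$ for the modules of continuous differentials, and $B_K:=d\cO_K$. The Cartier operator satisfies $\cC(g^p\omega)=g\,\cC(\omega)$, and for a uniformizer $t$ one has
\begin{equation}\label{cartier}
 \cC(t^e\,dt)=\begin{cases}t^{(e+1)/p-1}\,dt&\text{if }e\equiv-1\bmod p,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
It commutes with separable pullback, and its kernel on $\Omega_{\cO_K}$ is $B_K$.

\section{The Igusa tower}\label{s:tower}

Our reference for Igusa curves is \cite[Chapter 12]{KM}. Away from the cusps, the Igusa curve of level $p^r$ classifies points of $X$ together with a generator of the kernel of the iterated Verschiebung $V^r:E^{(p^r)}\to E$. It is smooth, proper and connected, and is Galois over $X$ with group $(\Z/p^r\Z)^\times$. The cover is totally ramified at the supersingular points and \'etale elsewhere.

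\subsection{The operator $\theta$}\label{ss:theta}

Over the ordinary non-cuspidal locus of $X_0$, the Igusa structure and Cartier duality exhibit $E[p]$ as an extension of $\Z/p\Z$ by $\mu_p$. The fiber over $1$ is a $\mu_p$-torsor, so it defines a class $g\in k(X_0)^\times/k(X_0)^{\times p}$. We put $\vartheta:=dg/g$. The following is well known; compare \cite[\S5]{Gross}.

\begin{lemma}\label{divisor}
The divisor of $\vartheta$ is $pS-Z$. In particular, $\deg\Omega^1_{X_0}<p\delta$.
\end{lemma}

\begin{proof}
The pullback to $X_0$ of the Hodge bundle $\underline{\omega}$ has a canonical section $\alpha$ whose $(p-1)$-st power is the Hasse invariant, so the divisor of $\alpha$ is $S$. The Kodaira--Spencer isomorphism on $X$ pulls back to an isomorphism $\underline{\omega}^2\simeq\Omega^1_{X_0}(Z-(p-2)S)$. The image of $\alpha^2$ is therefore a differential with divisor $pS-Z$. On the Tate curve, this differential and $\vartheta$ are both nonzero constant multiples of $dq/q$. As $X_0$ is irreducible, they are proportional.
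\end{proof}

Let $\theta$ be the derivation of $k(X_0)$ defined by $df=\theta(f)\vartheta$. By Lemma \ref{divisor}, it is a regular vector field away from $S$. Since $\theta(g)=g$, the derivation $\theta^p-\theta$ kills the separating element $g$, and so $\theta^p=\theta$. We let $\theta$ act on exact differentials by $\theta(df):=d(\theta f)$. This action commutes with multiplication by $p$-th powers, and
\begin{equation}\label{order}
 \theta^{p-1}(df)=\theta^p(f)\vartheta=df .
\end{equation}
The same formulae hold over any completion of $k(X_0)$.

\subsection{Exact differentials}

For a smooth proper curve $Y$ over $k$ with absolute Frobenius $F$, let $B_Y\subseteq F_*\Omega^1_Y$ be the kernel of $\cC$, as in \cite{Raynaud}. A function thus acts on $B_Y$ through its $p$-th power. The exact sequence
\begin{equation}\label{Bseq}
 0\longrightarrow\cO_Y\longrightarrow F_*\cO_Y\xrightarrow{\ d\ }B_Y\longrightarrow0
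\end{equation}
shows that $B_Y$ has rank $p-1$ and that $\chi(B_Y)=0$. By definition, $a(Y)=h^0(B_Y)$.

We abbreviate $B:=B_{X_0}$. For $m\in\Z$, the twist $B(mS)$ is the sheaf of exact differentials with poles bounded by $pmS$, so that $W_m=H^0(X_0,B(mS))$. The operator $\theta$ is a linear automorphism of the generic fiber of $B$. It preserves the stalks of $B$ away from $S$, and is bijective on them by (\ref{order}). Hence $\theta^jB(mS)$ is a subsheaf of the generic fiber that is isomorphic to $B(mS)$ and equal to $B$ away from $S$.

\begin{lemma}\label{vanishing}
We have $\chi(B(mS))=(p-1)\delta m$ for all $m\in\Z$. If $m\ge1$, then
\[
 H^0(X_0,B(-mS))=0\quad\text{and}\quad H^1(X_0,B(mS))=0 .
\]
\end{lemma}

\begin{proof}
The first assertion is Riemann--Roch. The group $H^0(B(-mS))$ is contained in $H^0(\Omega^1_{X_0}(-pmS))$, and twisting (\ref{Bseq}) shows that $H^1(B(mS))$ is a quotient of $H^1(\cO_{X_0}(pmS))$. Both of the latter groups vanish, since $pm\delta>\deg\Omega^1_{X_0}$ by Lemma \ref{divisor}.
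\end{proof}

\subsection{The tower at a supersingular point}\label{ss:ss}

Fix a supersingular point of $X$, with complete local ring $R$. For $r\ge1$, let $R_r$ be the complete local ring of the Igusa curve of level $p^r$ at the point above it. Let $K$ and $L$ be the fraction fields of $R_1$ and $R_{n+1}$, so $\Gal(L/K)=\Delta$. Choose a coordinate on the formal group of the universal curve $E$ over $R$, and use the induced coordinates on its Frobenius twists. The coordinate of the universal generator $Q_r$ of $\ker V^r$ is a uniformizer of $R_r$ \cite[\S12.6]{KM}.

We first recall the ramification of $L/K$, which is due to Igusa; see \cite[\S12.9]{KM}.

\begin{lemma}\label{breaks}
Let $\varpi$ be a uniformizer of $L$. If $\sigma\in\Delta$ is congruent to $1$ modulo $p^\nu$ but not modulo $p^{\nu+1}$, then $\sigma\varpi-\varpi$ has valuation $p^{2\nu}$. The different of $L/K$ has exponent $pP(P-1)$, and the upper breaks are
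\[
 s_\nu=(p+1)(p^\nu-1),\qquad1\le\nu\le n .
\]
\end{lemma}

\begin{proof}
We may take for $\varpi$ the coordinate of $Q_{n+1}$. Then $\sigma\varpi-\varpi$ is a unit multiple of the coordinate of $p^\nu Q_{n+1}=F^\nu Q_{n+1-\nu}$. This is the $p^\nu$-th power of a uniformizer of $R_{n+1-\nu}$, so it has valuation $p^{2\nu}$ in $L$. The exponent of the different is therefore $\sum_{\nu=1}^n(p-1)p^{n-\nu}p^{2\nu}=pP(P-1)$. The lower breaks are $p^{2\nu}-1$, whence $s_1=p^2-1$ and $s_{\nu+1}-s_\nu=p^\nu(p^2-1)$.
\end{proof}

\begin{proposition}\label{symmetry}
There is a uniformizer $t$ of $K$ such that, with $s:=t^{p^2-1}$:
\begin{enumerate}
\item the extension $L/K$ is the base change of a $\Delta$-extension of $k(\!(s)\!)$;
\item $\vartheta\in k[\![s]\!]^\times\cdot t^p\,dt$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $G:=E[p^\infty]$ and let $G_0$ be its special fiber. By the theorem of Serre and Tate \cite[Theorem 1.2.1]{Katz}, the pair $(R,G)$ is the universal deformation of $G_0$ in characteristic $p$. Hence $\Aut(G_0)$ acts $k$-linearly on $R$, and each $\zeta\in\Aut(G_0)$ comes with an isomorphism $\zeta^*G\simeq G$. Now $\Aut(G_0)$ is the unit group of the maximal order in the quaternion division algebra over $\mathbf{Q}_p$. It contains a cyclic subgroup $\mu$ of order $p^2-1$, which acts faithfully on the tangent space of $G_0$.

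The fraction field of $R_r$ classifies isomorphisms $\Z/p^r\Z\simeq\ker V^r$ over the fraction field of $R$, and $\ker V^r$ depends only on $G$. So the action of $\mu$ extends canonically to each $R_r$, compatibly with change in $r$ and with the diamond operators. The isomorphism $\zeta^*G^{(p)}\simeq G^{(p)}$ carries $\zeta^*Q_1$ to $Q_1$. As the coordinate of $Q_1$ is a uniformizer of $R_1$, it follows that $\mu$ acts on the cotangent space of $R_1$ by a faithful character. Since $\mu$ has order prime to $p$, we may choose a uniformizer $t$ that is an eigenvector for $\mu$, and then $K^\mu=k(\!(s)\!)$. The group $\Delta\times\mu$ acts faithfully on $L$, so $L^\mu/K^\mu$ is a $\Delta$-extension and $L=KL^\mu$. This proves (1).

Over $K$, the torsor that defines $\vartheta$ is determined by $G[p]$, the point $Q_1$, and an isomorphism of the connected part of $G[p]$ with $\mu_p$. The last of these is unique up to $\F_p^\times$, so $\vartheta$ is an eigenvector for $\mu$. By Lemma \ref{divisor}, the ratio $\vartheta/(t^p\,dt)$ is a unit. A unit that is an eigenvector for $\mu$ is invariant, which gives (2).
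\end{proof}

\section{The Cartier operator at a supersingular point}\label{s:local}

In this section $p$ is odd, so that $\Delta$ is cyclic and generated by $\gamma$. We keep the notation of \S\ref{ss:ss}, and put
\[
 \cO:=\cO_K=k[\![t]\!],\qquad u:=t^{p+1},\qquad\text{so that}\quad s=u^{p-1}.
\]
We identify $\Omega_K$ with the $\Delta$-invariants of $\Omega_L$. Our goal is the following.

\begin{theorem}\label{local}
For $0\le j<P$ we have
\[
 T^j\bigl(B_L[T^{j+1}]\bigr)\subseteq t^{-p(P-1-2j)}\,\theta^jB_K .
\]
\end{theorem}

\subsection{Two lemmas}

We begin by making the right side explicit. For $j\ge0$ and $1\le l\le p-1$, let $n_j(l)$ be the least multiple of $p-1$ that is at least $j+1-l$. Note that $n_j(l)=0$ when $l>j$.

\begin{lemma}\label{thetalattice}
For every $j\ge0$,
\[
 t^{pj}\,\theta^jB_K=\Bigl\{\sum_{l=1}^{p-1}a_l^p\,t^{p-1-l}\,dt\ :\ a_l\in t^{n_j(l)}\cO\Bigr\}.
\]
\end{lemma}

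\begin{proof}
Identify exact differentials with $K/K^p$ by means of $d$, and let $\cD_j\subseteq K/K^p$ be $t^{-pj}$ times the right side. Then $\cD_0=B_K$ and $\cD_{j+p-1}=\cD_j$. In view of (\ref{order}), it suffices to show that $\theta\cD_j\subseteq\cD_{j+1}$ for $0\le j\le p-2$.

For $0\le j\le p-1$, the lattice $\cD_j$ is topologically spanned by the monomials $t^{r+p\nu}$ such that either
\[
 1\le r\le p-1-j\ \text{ and }\ \nu\ge-j,\qquad\text{or}\qquad-j\le r\le-1\ \text{ and }\ \nu\ge p-j .
\]
In particular, it contains $t^e$ for all $e\ge p(p-j)-j$. Now let $j\le p-2$, and let $t^e=t^{r+p\nu}$ be one of the spanning monomials of $\cD_j$, so that $e\ge1-pj$. Proposition \ref{symmetry}~(2) gives
\[
 \theta(t^e)\in t^{e-p-1}k[\![s]\!].
\]
The monomial $t^{e-p-1}$ corresponds to the pair $(r-1,\nu-1)$. It is a $p$-th power if $r=1$, and otherwise it is one of the spanning monomials of $\cD_{j+1}$. The remaining terms have exponent at least
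\[
 (1-pj)-(p+1)+(p^2-1)=p(p-j-1)-1 ,
\]
so they also lie in $\cD_{j+1}$.
\end{proof}

The next lemma says that the first $p$ powers of an additive power series admit no unexpectedly good Hermite--Pad\'e approximations. No condition on the coefficients is needed beyond their nonvanishing.

\begin{lemma}\label{pade}
Let $J\ge0$, and let $\eta=\sum_{m\ge0}c_my^{p^m}\in k[\![y]\!]$ satisfy $c_m\ne0$ whenever $p^m<J$. Then the $J$ elements
\[
 y^i\eta^b,\qquad i\ge0,\quad0\le b<p,\quad pi+b<J,
\]
form a basis of $k[y]/(y^J)$.
\end{lemma}

\begin{proof}
We use induction on $J$, the cases $J\le1$ being trivial. Let $J\ge2$, and scale $\eta$ so that $c_0=1$. Give the monomial $Y^iW^b$ the \emph{weight} $pi+b$. Suppose that $G\in k[Y,W]$ is nonzero, has degree less than $p$ in $W$, involves only monomials of weight less than $J$, and satisfies $G(y,\eta)\equiv0\bmod y^J$. Let $e$ be the total degree of $G$ and $G_e$ its homogeneous part of degree $e$. Let $b$ be the least exponent of $W$ occurring in $G_e$. The monomial $Y^{e-b}W^b$ occurs in $G$, so
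\begin{equation}\label{upper}
 pe-(p-1)b<J .
\end{equation}

Write $\eta=y+\eta_1(y^p)$, where $\eta_1(y)=\sum c_{m+1}y^{p^m}$, and put
\[
 H(Y,W):=G(Y,Y+W)=\sum_{r=0}^{p-1}Y^rH_r(Y^p,W).
\]
Separating exponents according to their residues modulo $p$, we find that
\[
 H_r(y,\eta_1(y))\equiv0\bmod y^{J_r},\qquad J_r:=\lceil(J-r)/p\rceil .
\]
We have $0\le J_r<J$, and $p^m<J_r$ implies $p^{m+1}<J$, so the induction hypothesis applies to $\eta_1$ and $J_r$. Thus, if $H_r\ne0$, some monomial of $H_r$ has weight at least $J_r$. But $H$ has total degree $e$, so every monomial of $H_r$ has weight at most $e-r$. Hence $e-r\ge(J-r)/p$, that is, $pe-(p-1)r\ge J$. Comparing with (\ref{upper}), we conclude that $H_r\ne0$ is possible only for $r<b$.

The monomials $Y^{e-b'}W^{b'}$ with $0\le b'<p$ contribute to distinct $H_r$. So the degree $e$ part $G_e(Y,Y+W)$ of $H$ has at most $b$ terms. Thus $f(W):=G_e(1,1+W)$ is a nonzero polynomial of degree less than $p$, with at most $b$ terms, which is divisible by $(1+W)^b$. This is impossible: the equations $\bigl((W\,d/dW)^if\bigr)(-1)=0$ for $0\le i<b$ form a Vandermonde system whose nodes, the exponents occurring in $f$, are distinct in $k$.
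\end{proof}

\subsection{Artin--Hasse coordinates}

By Proposition \ref{symmetry}~(1) and Artin--Schreier--Witt theory, $L$ is generated over $K$ by the components of a Witt vector $z$ of length $n$ with
\[
 Fz-z=f=(f_0,\dots,f_{n-1}),\qquad\gamma z=z+1,\qquad f_m\in k(\!(s)\!).
\]
We may choose $f$ so that each $f_m$ is either zero or has a pole of order prime to $p$. If $d_m$ denotes the pole order of $f_m$ in $t$, the formula of Schmid and Witt \cite[Theorem 1.1]{Garuti} reads
\[
 s_{m+1}=\max_{0\le i\le m}p^{m-i}d_i .
\]
Lemma \ref{breaks} shows that $s_{m+1}>ps_m$ for $m\ge1$. Therefore $d_m=(p+1)(p^{m+1}-1)$ for all $m$. Since $f_m$ is a Laurent series in $u^{p-1}$, there are constants $c_m\in k^\times$ with
\begin{equation}\label{fm}
 u^{p^{m+1}}f_m\in-c_mu+u^pk[\![u]\!].
\end{equation}

Let $\pi$ be an indeterminate and $\mathrm{E}$ the Artin--Hasse exponential. The formula
\[
 \cE(a):=\prod_{m=0}^{n-1}\mathrm{E}(a_m\pi^{p^m})
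\]
defines a homomorphism from the additive group of Witt vectors of length $n$ over $L$ to the units of $L[\pi]/(\pi^P)$. Put $U:=\cE(z)$ and $\beta:=\cE(f)^{-1}$. If $U^{(p)}$ denotes the result of raising each coefficient of $U$ to the $p$-th power, then
\begin{equation}\label{U}
 \gamma U=\mathrm{E}(\pi)\,U\qquad\text{and}\qquad U=\beta\,U^{(p)} .
\end{equation}
The coefficients of $\beta$ lie in $k(\!(s)\!)$, and $\beta\equiv1\bmod\pi$. In terms of the variable $x:=\pi/u^p$, formula (\ref{fm}) shows that $\beta\in k[\![u]\!][x]/(x^P)$ and that
\begin{equation}\label{beta}
 \beta\equiv\sum_{b=0}^{p-1}\frac{\eta(x)^b}{b!}\,u^b\ \bmod u^p,\qquad\text{where}\quad\eta(x):=\sum_{m=0}^{n-1}c_mx^{p^m}.
\end{equation}

For $1\le J\le P$, set $M_J:=\Omega_K[\pi]/(\pi^J)$. We let $\cC$ act on $M_J$ coefficient by coefficient, and define $\cC_\beta(\xi):=\cC(\beta\xi)$.

\begin{lemma}\label{coordinates}
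The map $\iota:M_P\to\Omega_L$ that sends $\xi$ to the coefficient of $\pi^{P-1}$ in $U\xi$ is a $K$-linear isomorphism. It satisfies
\[
 \iota(\pi^{P-1}\xi)=\xi\bmod\pi,\qquad T\iota(\xi)=\iota\bigl((\mathrm{E}(\pi)-1)\xi\bigr),\qquad\cC\iota(\xi)=\iota(\cC_\beta\xi).
\]
\end{lemma}

\begin{proof}
The first formula holds because $U\equiv1\bmod\pi$, and the other two follow from (\ref{U}). Since $\mathrm{E}(\pi)-1\equiv\pi\bmod\pi^2$, the second formula shows that $\ker\iota$ is a $K[\pi]$-submodule of $M_P$. By the first formula it does not contain $\pi^{P-1}dt$, so it is zero. Both sides have dimension $P$ over $K$.
\end{proof}

\subsection{Admissible lattices}

We do not need to know the lattice $\iota^{-1}(\Omega_{\cO_L})$ exactly. It will be enough to know that it has the following shape.

\begin{definition}\label{admissible}
An $\cO$-lattice $\cN\subseteq M_J$ is \emph{admissible} if it has a basis $\xi_0,\dots,\xi_{J-1}$ of the form
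\[
 \xi_i=t^{-pi}\pi^i\Bigl(1+\sum_{r\ge1}c_{ir}\pi^r\Bigr)dt,\qquad c_{ir}\in k(\!(s)\!)\cap u^{-r}k[\![u]\!].
\]
\end{definition}

\begin{proposition}\label{key}
Let $1\le J\le P$ and let $\cN\subseteq M_J$ be admissible.
\begin{enumerate}
\item The lattice $\cC_\beta(\cN)$ is admissible.
\item If $\xi\in\cN$ and $\cC_\beta\xi=0$, then $\xi\bmod\pi$ lies in $t^{p(J-1)}\theta^{J-1}B_K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda\in\F_p^\times$ act $k[\pi]$-linearly on $k(\!(u)\!)[\pi]/(\pi^J)$ by $u\mapsto\lambda u$. We say that an element has \emph{degree} $e\in\Z/(p-1)\Z$ if every $\lambda$ multiplies it by $\lambda^e$. The elements of degree $0$ are those with coefficients in $k(\!(s)\!)$. Both $x=\pi/u^p$ and $y:=\pi/u$ have degree $-1$.

We first compute $\cC_\beta$ on $\cN$. Choose a basis as in Definition \ref{admissible}. We claim that $c_{ir}\pi^r\in u^pk[\![u]\!]x^r$ for all $r\ge1$. For $r\ge2$ this holds because $(p-1)r\ge p$. For $r=1$, the valuation of $c_{i1}$ in $u$ is at least $-1$ and is divisible by $p-1\ge2$, so it is nonnegative, and the claim again follows. Hence
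\[
 \beta\xi_i=t^{p^2i}x^i\Bigl(\sum_{e\ge0}g_{i,e}(x)\,u^e\Bigr)dt
\]
with $g_{i,e}\in k[x]$, where the sum has degree $0$ and where, by (\ref{beta}),
\[
 g_{i,b}\equiv\eta^b/b!\ \bmod x^J\qquad\text{for }0\le b<p .
\]

For $0\le m<pJ$, write $m=pi+b$ with $0\le b<p$, and put $\omega_m:=t^{p-1-b}\xi_i$. These elements form a basis of $\cN$ over $\cO^p$. By (\ref{cartier}), the differential $\cC(t^{p-1-b}u^e\,dt)$ vanishes unless $e\equiv b\bmod p$, and
\[
 \cC(x^r\,t^{p-1-b}u^{b+pe}\,dt)=y^r\,t^bu^e\,dt .
\]
Let a prime denote the operation of taking $p$-th roots of the coefficients of a polynomial. We obtain
\begin{equation}\label{Phi}
 \cC_\beta\omega_m=t^m\Phi_m\,dt,\qquad\text{where}\quad\Phi_m:=y^i\sum_{e\ge0}g'_{i,b+pe}(y)\,u^e\in k[\![u]\!][y]/(y^J).
\end{equation}
Every exponent occurring in $g_{i,b+pe}$ is congruent to $b+e$ modulo $p-1$. So $\Phi_m$ has degree $-(i+b)$, which is congruent to $-m$. Moreover,
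\[
 \Phi_m\equiv y^i\eta'(y)^b/b!\ \bmod u .
\]
Lemma \ref{pade} now shows that for every $J_1\le J$,
\begin{equation}\label{basis}
 \Phi_0,\dots,\Phi_{J_1-1}\quad\text{reduce to a $k[\![u]\!]$-basis of }k[\![u]\!][y]/(y^{J_1}).
\end{equation}
In particular, for $J\le m<pJ$ there are unique $\kappa_{lm}\in k[\![u]\!]$ with
\begin{equation}\label{relation}
 \Phi_m=\sum_{l<J}\kappa_{lm}\Phi_l .
\end{equation}
By uniqueness, $\kappa_{lm}$ has degree $l-m$. It is therefore divisible by $u$ unless $l\equiv m\bmod p-1$.

We now prove (1). By (\ref{Phi}) and (\ref{relation}), the elements $t^m\Phi_m\,dt$ with $m<J$ form an $\cO$-basis of $\cC_\beta(\cN)$. By (\ref{basis}), for each $i<J$ there is a unique $k[\![u]\!]$-linear combination $\Psi_i$ of $\Phi_0,\dots,\Phi_i$ with $\Psi_i\equiv y^i\bmod y^{i+1}$. Uniqueness shows that $\Psi_i$ has degree $-i$. The $\Psi_i$ form a basis of $k[\![u]\!][y]/(y^J)$, so the coefficient of $\Phi_i$ in $\Psi_i$ is a unit. It follows that the elements $t^i\Psi_i\,dt$ are obtained from the elements $t^m\Phi_m\,dt$ by a triangular matrix over $\cO$ with units on the diagonal, and so they too form a basis of $\cC_\beta(\cN)$. As $t^iy^i=t^{-pi}\pi^i$, this basis has the form required in Definition \ref{admissible}.

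For (2), write $\xi=\sum_ma_m^p\omega_m$ with $a_m\in\cO$, so that
\[
 \xi\bmod\pi=\sum_{l=0}^{p-1}a_l^p\,t^{p-1-l}\,dt .
\]
Reducing the equation $\cC_\beta\xi=0$ modulo $\pi$ gives $a_0=0$. By Lemma \ref{thetalattice}, it remains to show that $a_l$ is divisible by $t^{n_{J-1}(l)}$ for $1\le l\le p-1$. There is nothing to prove if $l\ge J$. If $l<J$, then (\ref{Phi}) and (\ref{relation}) give
\[
 a_l=-\sum_{m\ge J}a_m\,t^{m-l}\kappa_{lm}.
\]
Consider one term of this sum. If $m\equiv l\bmod p-1$, then $m-l$ is a multiple of $p-1$ that is at least $J-l$, so $m-l\ge n_{J-1}(l)$. Otherwise $u$ divides $\kappa_{lm}$, and the term has valuation at least $J-l+p+1>n_{J-1}(l)$.
\end{proof}

\begin{corollary}\label{integral}
The lattice $\iota^{-1}(\Omega_{\cO_L})\subseteq M_P$ is admissible.
\end{corollary}

\begin{proof}
Let $\cN_0$ be the admissible lattice with basis $t^{-pi}\pi^i\,dt$, and put $\cN_r:=\cC_\beta^r(\cN_0)$. Each $\cN_r$ is admissible by Proposition \ref{key}~(1). If $\m$ is the maximal ideal of $\cO_L$, then (\ref{cartier}) gives $\cC(\m^e\Omega_{\cO_L})=\m^{\lfloor e/p\rfloor}\Omega_{\cO_L}$ for all $e\in\Z$. The lattice $\iota(\cN_0)$ lies between $\m^e\Omega_{\cO_L}$ and $\m^{-e}\Omega_{\cO_L}$ for some $e>0$, so for large $r$ we have
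\[
 \Omega_{\cO_L}\subseteq\iota(\cN_r)\subseteq\m^{-1}\Omega_{\cO_L}.
\]
Let $\xi\in\cN_r$. Since $\Tr_{L/K}=T^{P-1}$, Lemma \ref{coordinates} shows that $\Tr_{L/K}\iota(\xi)=\xi\bmod\pi$, and this lies in $\cO\,dt$ by admissibility. Hence $\res_L\iota(\xi)=\res_K\Tr_{L/K}\iota(\xi)=0$, and $\iota(\xi)$ is regular. Thus $\iota(\cN_r)=\Omega_{\cO_L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Put $J:=j+1$. By Lemma \ref{coordinates}, the kernel of $T^J$ on $\Omega_L$ is $\iota(\pi^{P-J}M_P)$, and multiplication by $\pi^{P-J}$ identifies $M_J$ with $\pi^{P-J}M_P$ compatibly with $\cC_\beta$. By Corollary \ref{integral}, the lattice $\iota^{-1}(\Omega_{\cO_L})$ has a basis $\xi_0,\dots,\xi_{P-1}$ as in Definition \ref{admissible}. Its intersection with $\pi^{P-J}M_P$ is spanned by $\xi_{P-J},\dots,\xi_{P-1}$, so it equals $t^{-p(P-J)}\pi^{P-J}\cN$ for an admissible lattice $\cN\subseteq M_J$.

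Any $\omega\in B_L[T^J]$ therefore has the form $\iota(t^{-p(P-J)}\pi^{P-J}\xi)$ with $\xi\in\cN$ and $\cC_\beta\xi=0$. By Lemma \ref{coordinates} and Proposition \ref{key}~(2),
\[
 T^j\omega=t^{-p(P-1-j)}(\xi\bmod\pi)\in t^{-p(P-1-j)}\,t^{pj}\,\theta^jB_K .\qedhere
\]
\end{proof}

\section{Exact differentials on the Igusa tower}\label{s:global}

We return to the global setting, and again allow $p=2$.

\subsection{The filtration}

\begin{theorem}\label{filtration}
The bundle $\cF:=\rho_*B_{X_n}$ has a filtration
\[
 0=\cF_0\subseteq\cF_1\subseteq\dots\subseteq\cF_P=\cF\qquad\text{with}\qquad\cF_{j+1}/\cF_j\simeq B\bigl((P-1-2j)S\bigr).
\]
If $p$ is odd, one may take $\cF_j=\cF[T^j]$, and then $T^j$ maps $\cF_{j+1}/\cF_j$ isomorphically onto $\theta^jB((P-1-2j)S)$.
\end{theorem}

\begin{proof}
Suppose first that $p$ is odd, and put $\cF_j:=\cF[T^j]$. If $\omega$ is a local section of $\cF_{j+1}$, then $T^j\omega$ is $\Delta$-invariant and is killed by $\cC$, so it is an exact meromorphic differential on $X_0$. It has no poles away from $S$, because $\rho$ is \'etale there. Applying Theorem \ref{local} at each point of $S$, we obtain injections
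\begin{equation}\label{injection}
 T^j:\cF_{j+1}/\cF_j\hookrightarrow\theta^jB\bigl((P-1-2j)S\bigr),\qquad0\le j<P .
\end{equation}
The ranks of the sources add up to $P(p-1)$, as do those of the targets, so all of the cokernels have finite length. By Lemma \ref{vanishing}, the sum of these lengths is
\[
 \sum_{j=0}^{P-1}(p-1)\delta(P-1-2j)-\chi(B_{X_n})=0 .
\]
Thus each of the maps (\ref{injection}) is an isomorphism.

Now let $p=2$. As in \cite{Voloch}, we use that $B_Y$ is then a line bundle, generated near any point by the differential of a uniformizer. The natural map $\rho^*B\to B_{X_n}$ thus vanishes along half of the different. By Lemma \ref{breaks}, this gives
\[
 B_{X_n}\simeq\rho^*\bigl(B((P-1)S)\bigr),\qquad\text{so}\qquad\cF\simeq B((P-1)S)\otimes\rho_*\cO_{X_n}.
\]
By Lemma \ref{breaks} again, the double cover $X_m\to X_{m-1}$ has different exponent $2^{2m}$ at each supersingular point. The image of its trace map is therefore the ideal sheaf of $2^{2m-1}$ times the supersingular divisor of $X_{m-1}$, which is the pullback of $\cO_{X_0}(-2^mS)$. The kernel of the trace is $\cO_{X_{m-1}}$. Writing $\mathcal{A}_m$ for the direct image of $\cO_{X_m}$ on $X_0$, we get exact sequences
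\[
 0\longrightarrow\mathcal{A}_{m-1}\longrightarrow\mathcal{A}_m\longrightarrow\mathcal{A}_{m-1}(-2^mS)\longrightarrow0 .
\]
By induction, $\mathcal{A}_n$ has an increasing filtration whose $j$-th graded piece is $\cO_{X_0}(-2jS)$ for $0\le j<P$. Tensoring with $B((P-1)S)$ finishes the proof.
\end{proof}

\subsection{Proofs of the main theorems}

Lemma \ref{vanishing} and Theorem \ref{filtration} show that $\cF_{j+1}/\cF_j$ has no $H^1$ when $2j<P-1$, and no $H^0$ when $2j>P-1$. In particular $H^1(\cF_j)=0$ for $2j\le P-1$, so for these $j$ the sequence
\begin{equation}\label{sections}
 0\longrightarrow H^0(\cF_j)\longrightarrow H^0(\cF_{j+1})\longrightarrow H^0(\cF_{j+1}/\cF_j)\longrightarrow0
\end{equation}
is exact. For the remaining $j$ we have $H^0(\cF_j)=H^0(\cF_{j+1})$.

\begin{proof}[Proof of Theorem \ref{A}]
The preceding remarks give
\[
 a(X_n)=h^0(\cF)=\sum_{0\le2j\le P-1}\dim_kW_{P-1-2j}.
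\]
Here $\dim_kW_0=a(X_0)$, while $\dim_kW_m=(p-1)\delta m$ for $m\ge1$ by Lemma \ref{vanishing}. If $p$ is odd, the indices $P-1-2j$ are $0,2,\dots,P-1$, and their sum is $(P^2-1)/4$. If $p=2$, they are $1,3,\dots,P-1$, and their sum is $P^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We have $H^0(\cF_j)=A_n[T^j]$, and this equals $A_n$ for $j=h+1$. The asserted isomorphisms follow from (\ref{sections}) and the last sentence of Theorem \ref{filtration}. The quotient $A_n[T^{j+1}]/A_n[T^j]$ thus has dimension $d(h-j)$ for $j<h$, dimension $a_0$ for $j=h$, and dimension $0$ for $j>h$. This dimension is the number of summands of length greater than $j$ in a decomposition of $A_n$ into cyclic $\Lambda$-modules, and taking successive differences gives the stated decomposition.
\end{proof}

\begin{remark}
The spaces $W_m$ consist of modular forms of level $N$. With $\alpha$ as in the proof of Lemma \ref{divisor}, sending a form $f$ of weight $w$ to $(f/\alpha^w)\vartheta$ identifies
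\[
 \bigoplus_{w=pm+2}^{pm+p}S_w(\Gamma_1(N);k)\simeq H^0(X_0,\Omega^1_{X_0}(pmS)),
\]
the summands being the eigenspaces for $\F_p^\times$. By (\ref{cartier}), applied at a cusp, $W_m$ corresponds to the forms killed by $U_p$. Theorem \ref{B} thus says that $A_n$ is a successive extension of twists, by powers of $\theta$, of the kernels of $U_p$ on mod $p$ cusp forms of level $N$ and weight at most $p^{n+1}$.
\end{remark}

\begin{remark}
The proofs use only Lemma \ref{divisor}, the local structure described in \S\ref{ss:ss}, and the fact that $\rho$ is \'etale away from $S$. These are preserved by base change along any connected finite cover $X'\to X$ that is \'etale away from the cusps and tame at the cusps. Theorems \ref{A} and \ref{B} therefore hold for the pulled back tower, with $\delta$ the number of supersingular points of $X'$. The cover $X'$ need not come from a congruence subgroup.
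\end{remark}

\end{document}
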